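\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\gl}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\law}{\overset{\text{law}}{=}}

\title[Quicksort with unreliable comparisons]{Quicksort with Unreliable Comparisons:\\ One Proof for Three Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a single elementary proof of the three limit laws of Alonso,
Chassaing, Gillet, Janson, Reingold and Schott for the inversions left by
Quicksort with faulty comparisons. It also gives convergence of all moments.
\end{abstract}

\maketitle

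\section{Introduction}

How far from sorted is the output of Quicksort if its comparisons are
sometimes wrong? Take $n$ distinct items in uniformly random order. Quicksort
compares the first item, the \emph{pivot}, with each of the others, sends them
to its left or right according to the answers, and calls itself on the two
sublists, in which the items keep their previous order. Let each answer be
wrong with probability $p>0$, independently of everything else. We write
$I(n,p)$ for the number of \emph{inversions} of the output, that is, of pairs
of items in the wrong order, and put
\[
X_{n,p}=\frac{I(n,p)}{n^2p}.
\]

Alonso, Chassaing, Gillet, Janson, Reingold and Schott \cite{ACGJRS} proved that
$X_{n,p}$ has a limit law as $n\to\infty$ in each of three cases:
\begin{itemize}
\item $p\to c\in(0,1]$;
\item $p\to0$ and $np\to\infty$;
\item $np\to\gl\in(0,\infty)$.
\end{itemize}
Their proof, the only one we know of, has two separate parts. For the first two
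cases they extend R\"osler's contraction method \cite{Rosler} to convergence
along filters, and check its hypotheses by a series of $L^1$ and $L^2$
estimates. For the third they attach a Poisson process to each level of the
recursion, bound the displacement of the pivots, and estimate five kinds of
discrepancy between the algorithm and its limit.

Here the three cases are treated together. We record the errors of each
recursive call in a measure of its own, indexed by rank within the sublist.
This measure tends to Lebesgue measure or to a rescaled Poisson process, and
the cases need separate arguments only at that point. The sublist sizes and
the inversions created by a call are, up to negligible terms, polynomials in
two integrals against the measure, so they converge by continuity. One moment
bound then allows us to sum over the calls. No contraction theorem and no
estimate of an approximation error is needed.

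Several ingredients are taken from \cite{ACGJRS}, though we prove all that we
use. Its treatment of the third case already sums over levels and generates
the errors from a Poisson process; the sources there of our two preliminary
lemmas are given in Section~\ref{S:identity}. Passing to the limit term by term
along a recursion tree is also an established method for error-free
algorithms: see Gr\"ubel and R\"osler \cite{GR}, Fill and Nakama \cite{FN}, and
Gr\"ubel \cite{Grubel}. Among later works on noisy Quicksort, \cite{MG} bounds
the displacement of the output by a sum over the wrong answers, and
\cite[Proposition~24]{GS} finds $\E I(n,p)$ to first order in $p$ for fixed $n$.

Section~\ref{S:results} contains the statements. Section~\ref{S:identity}
counts the inversions created by one call and bounds those created by one
level. Section~\ref{S:conv} proves convergence to an explicit series, and
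Section~\ref{S:proofs} reads off the properties of the limit.

\section{Results}\label{S:results}

Theorems~\ref{T1}--\ref{T4} are Theorems 2.1, 2.2, 2.4 and 2.6 of
\cite{ACGJRS}. Limits are taken along an arbitrary sequence of pairs $(n,p)$
with $n\to\infty$. Throughout, $U$ is uniform on $(0,1)$, and for $c\in[0,1]$,
\begin{equation}\label{defT}
\begin{split}
T(c,u)&=\frac{1-c}2\bigl(u^2+(1-u)^2\bigr)+cu(1-u)\\
&=\int_0^1|x-u|\,dx-\frac c2(1-2u)^2 .
\end{split}
\end{equation}

\subsection{Case 1: $p\to c>0$}

\begin{thm}\label{T1}
Let $c\in(0,1]$, $A=c+(1-2c)U$ and $B=1-A$. Exactly one law with finite mean
satisfies
\begin{equation}\label{fix1}
X_c\law A^2X_c+B^2\widetilde X_c+T(c,U),
\end{equation}
where $X_c,\widetilde X_c,U$ are independent and $\widetilde X_c\law X_c$.
If $p\to c$, then $X_{n,p}\to X_c$ in distribution. Moreover,
\begin{equation}\label{moments}
\begin{split}
\E X_c&=\frac{2-c}{2(1+2c-2c^2)},\\
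\Var X_c&=\frac{(1-c)^2(1-2c)^2}{4(1+2c-2c^2)^2(3+6c-8c^2+4c^3-2c^4)} .
\end{split}
\end{equation}
\end{thm}

\subsection{Case 2: $p\to0$ and $np\to\infty$}

\begin{thm}\label{T2}
For $c=0$ too, \eqref{fix1} has exactly one solution $X_0$ with finite mean.
If $p\to0$ and $np\to\infty$, then $X_{n,p}\to X_0$ in distribution. Moreover,
$\E X_0=1$ and $\Var X_0=1/12$.
\end{thm}

\subsection{Case 3: $np\to\gl$}

From now on $v$ ranges over the finite words on $\{0,1\}$, $|v|$ is the length
of $v$, and the $U_v$ are independent copies of $U$. Starting from
$J_\emptyset=[0,1)$, cut each interval $J_v=[a,b)$ at $y_v=a+U_v(b-a)$ into
$J_{v0}=[a,y_v)$ and $J_{v1}=[y_v,b)$. Let $\mathcal P_0,\mathcal P_1,\dots$ be
Poisson processes of intensity $\gl$ on $[0,1)$, independent of each other and
of the $U_v$. Define
\begin{equation}\label{defX}
X(\gl)=\frac1\gl\sum_v\ \sum_{x\in\mathcal P_{|v|}\cap J_v}|x-y_v|,
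\qquad
\Theta(\gl,u)=\frac1\gl\sum_{x\in\mathcal P_0}|x-u| .
\end{equation}

\begin{thm}\label{T3}
If $np\to\gl\in(0,\infty)$, then $X_{n,p}\to X(\gl)$ in distribution. We have
\begin{equation}\label{fix2}
X(\gl)\law U^2X(\gl U)+(1-U)^2\widetilde X(\gl(1-U))+\Theta(\gl,U),
\end{equation}
where, given $U=u$, the three summands are independent and have the laws of
$u^2X(\gl u)$, $(1-u)^2X(\gl(1-u))$ and $\Theta(\gl,u)$. Moreover,
\[
\E X(\gl)=1,\qquad \Var X(\gl)=\frac1{12}+\frac1{3\gl}.
\]
\end{thm}

Let $\mathcal M$ consist of the families of marginal laws of those nonnegative,
jointly measurable processes $(Y(\gl))_{\gl>0}$ for which there is
$\alpha\in(0,1)$ with
\begin{equation}\label{growth}
\sup_{0<\gl\le\Lambda}\gl^\alpha\,\E Y(\gl)<\infty
\qquad\text{for every }\Lambda<\infty .
\end{equation}

\begin{thm}\label{T4}
The laws of $X(\gl)$, $\gl>0$, form the only solution of \eqref{fix2} in
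$\mathcal M$.
\end{thm}

\begin{remark}
Theorem~\ref{T:main} below gives, in all three cases, a coupling under which
the convergence holds in $L^r$ for every $r<\infty$. This includes the
convergence in the Wasserstein metric $d_1$ obtained in \cite{ACGJRS}. It also
gives convergence of all moments, which was left open in
\cite[Remark~2.8]{ACGJRS}.
\end{remark}

\begin{remark}
It is asked in \cite{ACGJRS} whether \eqref{growth} is needed in
Theorem~\ref{T4}. It cannot be dropped, nor can $\alpha=1$ be allowed. Indeed,
$X(\gl)+b/\gl$ solves \eqref{fix2} for every $b>0$, because
\[
U^2\frac b{\gl U}+(1-U)^2\frac b{\gl(1-U)}=\frac b\gl .
\]
\end{remark}

\section{An identity and a bound for the number of inversions}
\label{S:identity}

Label the initial call $\emptyset$, and the left and right subcalls of $v$ by
$v0$ and $v1$. Let $N_v$ be the number of items passed to $v$, with $N_v=0$ if
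the call does not take place.

Given the pivot of a uniformly ordered list and the set of items sent to the
wrong side, the two sublists are in independent uniform orders. So, whatever
the earlier pivots and errors, each call has a pivot of uniform rank and fresh
independent errors. We may therefore run the algorithm as follows. Let
$\eps_{v,i}$, $1\le i\le n$, be Bernoulli variables with parameter $p$,
independent of each other and of the $U_v$. The pivot of call $v$ is the item
of rank $m_v=\lceil N_vU_v\rceil$, and the item of rank $i\ne m_v$ goes to the
wrong side if and only if $\eps_{v,i}=1$. Here ranks are true ranks
\emph{among the $N_v$ items of the call}.

Put
\[
S_v=\sum_{i\le N_v,\ i\ne m_v}\eps_{v,i},
\qquad
D_v=\sum_{i\le N_v}\sgn(i-m_v)\,\eps_{v,i},
\]
with $\sgn0=0$. Thus $S_v$ counts the errors of the call, and if $N_v\ge1$,
\begin{equation}\label{sizes}
N_{v0}=m_v-1+D_v,\qquad N_{v1}=N_v-1-N_{v0}.
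\end{equation}
A call \emph{separates} two of its items if it does not pass them to the same
subcall. Every pair is separated exactly once, and that call decides its order
in the output. Hence
\begin{equation}\label{sum}
I(n,p)=\sum_v t_v,
\end{equation}
where $t_v$ is the number of pairs that call $v$ separates in the wrong order.

The following identity is a formula of \cite[Section~6.2]{ACGJRS} with the
square completed. In this form it serves for all three cases.

\begin{lem}\label{L:toll}
We have $t_v\le N_vS_v$ and
\[
t_v=\sum_{i\le N_v}|i-m_v|\,\eps_{v,i}+\frac{S_v-D_v^2}2 .
\]
\end{lem}

\begin{proof}
Every pair counted by $t_v$ contains a misplaced item, which gives the
inequality. Write $m=m_v$, $e_i=\eps_{v,i}$ for $i\ne m$, and $e_m=0$. The pair
of ranks $i<j$ contributes to $t_v$
\[
e_i(1-e_j)\ \text{ if }j\le m,\qquad
e_j(1-e_i)\ \text{ if }i\ge m,\qquad
e_ie_j\ \text{ if }i<m<j .
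\]
The linear terms add up to $\sum_i|i-m|e_i$, and the quadratic terms to
\[
-\sum_{i<j}\sgn(i-m)\sgn(j-m)\,e_ie_j=\frac{S_v-D_v^2}2 .\qedhere
\]
\end{proof}

The next lemma is an $L^r$ counterpart of the first moment bound
\cite[Lemma~3.4]{ACGJRS}; its first step is \cite[Lemma~3.3]{ACGJRS}. We write
$\Bi(n,p)$ for a binomial variable.

\begin{lem}\label{L:level}
For $k\ge0$ and $r\ge2$,
\[
\Bigl\|\sum_{|v|=k}t_v\Bigr\|_r\le n\,(2/3)^{k/r}\,\|\Bi(n,p)\|_r .
\]
\end{lem}

\begin{proof}
In a call with $N\ge3$ items, pick two distinct non-pivot items at random. The
pivot is the median of the three with probability $1/3$. So, with
$s=2p(1-p)$, the two items go to the same side with probability
$\frac13s+\frac23(1-s)\le\frac23$. Counting ordered pairs,
\[
\E\bigl[N_{v0}^2+N_{v1}^2\mid N_v=N\bigr]
\le (N-1)+\tfrac23(N-1)(N-2)\le\tfrac23N^2 ,
\]
and the bound $\frac23N^2$ is obvious for $N\le2$. Thus
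$M=\max_{|v|=k}N_v$ satisfies
\[
\E M^r\le n^{r-2}\,\E\sum_{|v|=k}N_v^2\le n^r(2/3)^k .
\]
By Lemma~\ref{L:toll}, $\sum_{|v|=k}t_v\le M\sum_{|v|=k}S_v$. Given the calls
of the levels before $k$, the value of $M$ is fixed, and $\sum_{|v|=k}S_v$ is
binomial with parameter $p$ and at most $n$ trials. The $r$th moment of the
product is therefore at most $\E M^r\cdot\E\Bi(n,p)^r$.
\end{proof}

\section{A convergence theorem}\label{S:conv}

The three cases together amount to the assumption
\begin{equation}\label{regime}
n\to\infty,\qquad p\to c\in[0,1],\qquad np\to\gl\in(0,\infty] .
\end{equation}
Note that $c=0$ if $\gl<\infty$. We encode the errors of call $v$ in the
measure
\[
\mu_v^{n,p}=\frac1{np}\sum_{i=1}^n\eps_{v,i}\,\delta_{i/n}
\]
on $[0,1]$. Its limit will be
\[
\mu_v=
\begin{cases}
\text{Lebesgue measure on }[0,1]&\text{if }\gl=\infty,\\[2pt]
\gl^{-1}\sum_{x\in\Pi_v\cap[0,1]}\delta_x&\text{if }\gl<\infty,
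\end{cases}
\]
where the $\Pi_v$ are Poisson processes of intensity $\gl$ on $(0,\infty)$,
independent of each other and of the $U_v$. Define positive numbers $L_v$ by
\[
L_\emptyset=1,\qquad L_{v0}=L_v\bigl(c+(1-2c)U_v\bigr),\qquad
L_{v1}=L_v-L_{v0},
\]
and set
\begin{equation}\label{defW}
T_v=\int_{[0,L_v]}|x-L_vU_v|\,d\mu_v(x)-\frac c2L_v^2(1-2U_v)^2,
\qquad W=\sum_vT_v .
\end{equation}
The terms are nonnegative: this is clear if $c=0$, and if $\gl=\infty$ then
$T_v=L_v^2\,T(c,U_v)$ by \eqref{defT}.

It remains to choose the errors on the same probability space. If
$\gl=\infty$, any choice will do. If $\gl<\infty$, we may assume $p<1$. Define
$h$ by $1-e^{-\gl h}=p$, and let $\eps_{v,i}=1$ exactly when $\Pi_v$ meets
$((i-1)h,ih]$. These variables have the required joint law, and $nh\to1$.

\begin{thm}\label{T:main}
Under \eqref{regime}, $W\in L^r$ and $\|X_{n,p}-W\|_r\to0$ for every
$r<\infty$.
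\end{thm}

It suffices to show that every subsequence has a further subsequence along
which this holds. So when $\gl=\infty$ we may, and do, assume that
$\sum1/(np)<\infty$ along our sequence. Two lemmas then give the convergence of
each term of \eqref{sum}.

\begin{lem}\label{L:noise}
Almost surely, $\mu_v^{n,p}\to\mu_v$ weakly for every $v$.
\end{lem}

\begin{proof}
Let $\gl=\infty$. The variable $\mu_v^{n,p}[0,x]$ has mean
$\lfloor nx\rfloor/n$ and variance at most $1/(np)$. The variances are
summable, so almost surely it tends to $x$ for all rational $x\in[0,1]$.

Let $\gl<\infty$. Almost surely, $\Pi_v$ has finitely many points in $[0,2]$,
all distinct and different from $1$. Eventually, then, $\mu_v^{n,p}$ consists of
one atom for each $x\in\Pi_v\cap[0,1]$, with position
$\lceil x/h\rceil/n\to x$ and mass $1/(np)\to1/\gl$.
\end{proof}

\begin{lem}\label{L:term}
Almost surely, $N_v/n\to L_v$ and $t_v/(n^2p)\to T_v$ for every $v$.
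\end{lem}

\begin{proof}
We argue by induction on $|v|$. Suppose that $N_v/n\to L_v$, as is true for
$v=\emptyset$. Then $N_v\ge1$ eventually, and $m_v/n\to L_vU_v$. For
$g(x)=|x|$ and for $g(x)=\sgn x$, we claim that
\begin{equation}\label{integrals}
\int_{[0,N_v/n]}g(x-m_v/n)\,d\mu_v^{n,p}(x)
\longrightarrow
\int_{[0,L_v]}g(x-L_vU_v)\,d\mu_v(x).
\end{equation}
Indeed, the set $F=\{L_vU_v,L_v\}$ is independent of $\mu_v$, so $\mu_v(F)=0$
almost surely. The integrands, extended by $0$ to $[0,1]$, are bounded by $1$.
They converge uniformly outside any closed neighbourhood $G$ of $F$, to a
function continuous off $F$. By Lemma~\ref{L:noise} and the portmanteau
theorem, the two sides of \eqref{integrals} differ by at most
$2\mu_v(G)+o(1)$. Shrinking $G$ to $F$ proves the claim.

For $g=\sgn$, the left side of \eqref{integrals} is $D_v/(np)$; call the right
side $\Delta$. Then
\[
\frac{D_v}n\to c\Delta,\qquad
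\frac{D_v^2}{n^2p}\to c\Delta^2,\qquad
\frac{S_v}{n^2p}\le\frac{\mu_v^{n,p}[0,1]}n\to0 .
\]
In these limits we may replace $\Delta$ by $L_v(1-2U_v)$, since either $c=0$ or
$\mu_v$ is Lebesgue measure. For $g(x)=|x|$, the left side of
\eqref{integrals} is $(n^2p)^{-1}\sum_{i\le N_v}|i-m_v|\eps_{v,i}$. Hence
Lemma~\ref{L:toll} gives $t_v/(n^2p)\to T_v$, and \eqref{sizes} gives
$N_{v0}/n\to L_{v0}$ and $N_{v1}/n\to L_{v1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $r\ge2$ be an integer. Expanding the $r$th power of a sum of indicators
gives $\E\Bi(n,p)^r\le\sum_{j=1}^rj^r(np)^j$. As $np$ is bounded away from $0$,
we have $\|\Bi(n,p)\|_r\le K_r\,np$ for a constant $K_r$. By
Lemma~\ref{L:level}, the variables
\[
X_{n,p}^{(k)}=\frac1{n^2p}\sum_{|v|=k}t_v
\qquad\text{satisfy}\qquad
\|X_{n,p}^{(k)}\|_r\le K_r(2/3)^{k/r}.
\]
For fixed $k$ they tend almost surely to $W^{(k)}=\sum_{|v|=k}T_v$, by
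Lemma~\ref{L:term}. Being bounded in $L^{r+1}$, they converge in $L^r$, and
$W^{(k)}$ obeys the same bound. The bound is summable in $k$, so $W\in L^r$
and, by dominated convergence,
\[
\|X_{n,p}-W\|_r\le\sum_{k\ge0}\|X_{n,p}^{(k)}-W^{(k)}\|_r\longrightarrow0 .
\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T4}}\label{S:proofs}

Convergence is now proved, and what is left concerns only the series $W$. Let
$\mathcal U$ be the $\sigma$-field generated by all the $U_v$.

\subsection{The limits and their distributional identities}

Given $U_\emptyset$, the families $(L_{0v}/L_0,U_{0v})_v$ and
$(L_{1v}/L_1,U_{1v})_v$ are independent copies of $(L_v,U_v)_v$. Also
$(L_0,L_1)=(A,B)$, with $U=U_\emptyset$.

In Cases 1 and 2, $W=\sum_vL_v^2\,T(c,U_v)$. Splitting the sum into the empty
word, the words starting with $0$ and the words starting with $1$ shows that $W$
solves \eqref{fix1}. We denote it by $X_c$.

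In Case 3, $L_v$ is the length of $J_v$. Given $\mathcal U$, the sets
$\mathcal P_{|v|}\cap J_v$ are independent Poisson processes on the $J_v$,
because the intervals of one level are disjoint. Translating $J_v$ to
$[0,L_v)$ takes $y_v$ to $L_vU_v$, so \eqref{defX} and \eqref{defW} give
$W\law X(\gl)$. Rescaling $[0,L_v)$ to $[0,1)$ shows that, given $\mathcal U$,
the $T_v$ are independent with the laws of $L_v^2\,\Theta(\gl L_v,U_v)$. The
same splitting of the sum now gives \eqref{fix2}.

\subsection{Means and variances}

In Cases 1 and 2 put $q=1-2c$ and $V=2U-1$, so that $\E V^2=1/3$ and
$\E V^4=1/5$. Then $A=(1+qV)/2$, and
\[
A^2+B^2=\frac{1+q^2V^2}2,\quad
T(c,U)=\frac{1+qV^2}4,\quad
\E(A^4+B^4)=\frac{5+10q^2+q^4}{40}.
\]
The mean $a$ and the variance $\sigma^2$ of $X_c$ are finite by
Theorem~\ref{T:main}. Taking expectations in \eqref{fix1},
\[
a=\frac{3+q^2}6\,a+\frac{3+q}{12},\qquad\text{so}\qquad
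a=\frac{3+q}{2(3-q^2)} .
\]
Conditioning on $U$ in \eqref{fix1}, and using $\Var V^2=4/45$,
\[
\sigma^2=\E(A^4+B^4)\,\sigma^2+\frac4{45}\Bigl(\frac{aq^2}2+\frac q4\Bigr)^2,
\qquad
\frac{aq^2}2+\frac q4=\frac{3q(1+q)}{4(3-q^2)} .
\]
Therefore
\[
\sigma^2=\frac{2q^2(1+q)^2}{(3-q^2)^2(35-10q^2-q^4)} .
\]
Substituting $q=1-2c$ gives \eqref{moments}, and $q=1$ gives $a=1$,
$\sigma^2=1/12$.

In Case 3, given $\mathcal U$, the $T_v$ are independent compound Poisson
variables, with
\begin{align*}
\E[T_v\mid\mathcal U]&=\int_0^{L_v}|x-L_vU_v|\,dx=L_v^2\,T(0,U_v),\\
\Var(T_v\mid\mathcal U)&=\frac1\gl\int_0^{L_v}(x-L_vU_v)^2\,dx
=\frac{L_{v0}^3+L_{v1}^3}{3\gl}.
\end{align*}
Thus $\E[W\mid\mathcal U]=X_0$, and $\E X(\gl)=1$. Since
$\E\sum_{|v|=k}L_v^3=(2\E U^3)^k=2^{-k}$,
\[
\Var X(\gl)=\Var X_0+\frac1{3\gl}\sum_{k\ge1}2^{-k}=\frac1{12}+\frac1{3\gl}.
\]

\subsection{Uniqueness}

The laws of the $X(\gl)$ do form a family in $\mathcal M$. Their means equal
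$1$, and if $\Pi_v$ is obtained for all $\gl$ by dividing the points of one
process of intensity $1$ by $\gl$, then \eqref{defW} is a countable sum of
jointly measurable terms.

Now take any solution of \eqref{fix1} with finite mean, or any solution of
\eqref{fix2} in $\mathcal M$ evaluated at a fixed $\gl$. Substituting the
equation into itself $k$ times shows that it is the law of
\begin{equation}\label{iterate}
\sum_{|v|<k}T_v+\sum_{|v|=k}L_v^2\,Y_v .
\end{equation}
Here, given $\mathcal U$, all the terms are independent and $Y_v$ follows the
solution under consideration, with parameter $\gl L_v$ in the case of
\eqref{fix2}. For some constant $K$ we have
$\E[\,|Y_v|\mid\mathcal U]\le KL_v^{-\alpha}$, with $\alpha=0$ for \eqref{fix1}
and with the $\alpha$ of \eqref{growth} for \eqref{fix2}. So the second sum in
\eqref{iterate} has $L^1$ norm at most
\[
K\,\E\sum_{|v|=k}L_v^{2-\alpha}=K\bigl(\E[A^{2-\alpha}+B^{2-\alpha}]\bigr)^k .
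\]
This tends to $0$, because $A,B>0$, $A+B=1$ and $2-\alpha>1$. (The ratio is the
contraction constant used for uniqueness in \cite{ACGJRS}.) The first sum in
\eqref{iterate} increases to $W$, so the solution is the law of $W$. This
completes the proofs of Theorems~\ref{T1}--\ref{T4}. \qed

\section{Concluding remarks}

Both phase changes are visible in \eqref{defW}. The parameter $\gl$ decides
whether the measures $\mu_v$ are random, and $c$ decides whether the shift $D_v$
of a pivot survives on the scale $n$. We have not revisited the auxiliary
results of \cite[Section~6]{ACGJRS} on the tail of $X(\gl)$ and on a recursion
for its higher moments, since the proof above does not need them. The regime
$np\to0$, for which \cite[Remark~2.10]{ACGJRS} offers conjectures, lies outside
the theorems there and here. Lemmas~\ref{L:toll} and~\ref{L:level} still hold in
that regime, but $\Bi(n,p)/(np)$ is no longer uniformly integrable.

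\end{document}
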